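# Counting Cycles in Graphs of Bounded Independence Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonicity can be decided in polynomial time in graphs of bounded independence number. We settle the approximate counting version of this problem. For every fixed $a$, we give a fully polynomial randomized approximation scheme (FPRAS) and an almost uniform sampler for the Hamiltonian cycles of graphs with $\alpha(G)\le a$. The same holds for cycles of any length given in the input. Exact counting is #P-hard already for $a=2$.

The algorithm rests on a combinatorial theorem: in a Hamiltonian graph with $\alpha(G)\le a$, Hamiltonian cycles make up an $n^{-O(a^3)}$ fraction of all cycle covers. We also show that such a graph has at least $n!\,a^{-n}n^{-O(a^3)}$ Hamiltonian cycles. For fixed $a$, this is best possible up to a polynomial factor.

## 1 Introduction

Large minimum degree and small independence number are the two classical reasons for a graph to be Hamiltonian. The first goes back to Dirac and the second to Chvátal and Erdős [2].

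For minimum degree there is also a counting theory. Dyer, Frieze and Jerrum [4] gave an FPRAS for Hamiltonian cycles in graphs of minimum degree at least $(1/2+\gamma)n$. Cuckler and Kahn [3] determined, up to a factor $e^{o(n)}$, how few Hamiltonian cycles a Dirac graph can have.

For the independence number, the decision problem was solved only recently [5, 9]. We know of no counting algorithm, even for $\alpha(G)=2$. The problem is delicate because these graphs may have vertices of degree two and very small cuts, and two disjoint cycles need not be mergeable into one. In this paper we solve the counting problem for every fixed independence number.

### 1.1 Our contribution

A *$k$-cycle* is a cycle with $k$ vertices, regarded as a subgraph.

**Theorem 1.** *There is a randomized algorithm that takes an $n$-vertex graph $G$, an integer $k\ge3$, a set $X\subseteq V(G)$ and $\varepsilon\in(0,1)$, and runs in time $n^{O(\alpha(G)^3)}\varepsilon^{-O(1)}$. It decides without error whether $G$ has a $k$-cycle containing $X$. If there is one, then the algorithm*

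- *estimates the number of these cycles within a factor $1\pm\varepsilon$, with probability at least $3/4$, and*
- *samples one of them from a distribution within total variation distance $\varepsilon$ of uniform.*

For fixed $\alpha(G)$, Theorem 1 gives an FPRAS for each of the following.

- **Hamiltonian cycles.** Take $k=n$.
- **Longest cycles, and all cycles.** Take the largest feasible $k$, or sum over $k$.
- **$s$-$t$-paths of prescribed length.** Add a vertex $r$ adjacent only to $s$ and $t$, and put $X=\{r\}$. The independence number grows by at most one.
- **Paths of prescribed length, Hamiltonian paths and longest paths.** Add a universal vertex $r$ and put $X=\{r\}$.

The degree of the polynomial depends on $\alpha(G)$. We do not obtain a fixed-parameter running time.

Let $\operatorname{ham}(G)$ be the number of Hamiltonian cycles of $G$, and let $\operatorname{per}(G)$ be the permanent of its adjacency matrix. Our second result compares them.

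**Theorem 2.** *Let $a\ge2$ be an integer, and let $G$ be a Hamiltonian $n$-vertex graph with $\alpha(G)\le a$. Then*

1. $2\operatorname{ham}(G)\le\operatorname{per}(G)\le n^{34a^3}\operatorname{ham}(G)$;
2. $\operatorname{ham}(G)\ge n!\,a^{-n}\,n^{-34a^3}$.

Thus one Hamiltonian cycle forces $((1-o(1))n/(ea))^n$ of them whenever $a=o((n/\log n)^{1/3})$. This covers, in that range, every graph satisfying the Chvátal–Erdős condition. Section 3.3 gives graphs satisfying this condition with at most $n!\,a^{-n}n^{4a}$ Hamiltonian cycles. The same graphs show that the exponent in part 1 must grow at least linearly with $a$.

Approximation in Theorem 1 is unavoidable.

**Theorem 3.** *Computing $\operatorname{ham}(G)$ is #P-hard under Turing reductions for complements of bipartite graphs, and hence for graphs with $\alpha(G)\le2$.*

### 1.2 Overview of Theorems 1 and 2

*Theorem 2.* We compare cycle covers with Hamiltonian cycles indirectly, through covers by at most $a$ paths.

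First we open every cycle of a cycle cover and join the resulting paths at their ends. While there are $m>a$ paths, Turán's theorem provides at least $2m(m-a)/a$ joins. A weighted double count then shows that cycle covers outnumber covers by at most $a$ paths by a factor of only $(2en)^a$.

Next we show that every cover by at most $a$ paths is within $O(a^3)$ edge changes of a Hamiltonian cycle. Hamiltonicity is used only to find an *anchor*, which is a cycle of length $O(a^3)$ on which every other vertex has more than $a$ neighbors. What remains of the path cover is cut into boundedly many pieces. Each piece is absorbed into the growing cycle with boundedly many changes.

*Theorem 1.* For $k=n$, it now suffices to sample cycle covers and keep those that consist of one cycle. For general $k$, we group the vertex sets of cycles by their anchors. Within one group, every set induces a Hamiltonian graph, and the cycle covers of all these sets are enumerated by one permanent. We prove that their numbers, ordered by the size of the set, are log-concave up to a polynomial factor. Consequently, a suitable vertex weight makes size $k$ polynomially likely.

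### 1.3 Related work

Jedličková and Kratochvíl [9] showed that Hamiltonicity is polynomial for every fixed $\alpha(G)$. Fomin, Golovach, Jedličková, Kratochvíl, Sagunov and Simonov [5] proved that it is fixed-parameter tractable in $\alpha(G)$. Both papers route a non-spanning solution and then enlarge it by Chvátal–Erdős insertions. We follow this order in Section 3.2, but for counting we must also keep all but boundedly many edges of a prescribed path cover.

Our elementary operations are classical. They are the joining of path ends of Gallai and Milgram [8], the insertion of Chvátal and Erdős [2], and Pósa's way of cutting a path into cycles [15].

Counting Hamiltonian cycles by comparison with cycle covers or 2-factors was done by Frieze and Suen for random digraphs [7], by Frieze, Jerrum, Molloy, Robinson and Wormald for random regular graphs [6], and by Dyer, Frieze and Jerrum for dense graphs [4]. Kleer, Patel and Stroh [13] studied switch chains on Hamiltonian cycles. In arbitrary graphs, $k$-cycles can be approximately counted in time exponential in $k$ [1]. None of these results gives a polynomial algorithm in our setting.

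Section 4 uses three further known ideas:

- the exchange along alternating cycles and the tuning of weights of Jerrum and Sinclair [10];
- the counting of a union through canonical representatives, due to Karp, Luby and Madras [12];
- the stability of midpoint convexity (see [14]), of which we prove the discrete form we need.

## 2 Preliminaries

Graphs are finite, simple and undirected. Throughout, $a\ge2$ is an integer and $G$ is a graph with $n\ge3$ vertices and $\alpha(G)\le a$. Induced subgraphs inherit the bound on $\alpha$.

A *path cover* is a spanning subgraph whose components are paths; single vertices are allowed. We write $p_j(G)$ for the number of path covers with exactly $j$ paths, and put
$$p(G)=\sum_{j\le a}p_j(G).$$

A *cycle cover* is a permutation $\sigma$ of $V(G)$ with $v\sigma(v)\in E(G)$ for every $v$. Its cycles are directed and may have length two. There are exactly $\operatorname{per}(G)$ cycle covers.

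Once a cycle has been given a direction, $v^+$ denotes the successor of $v$ on it. We use two known results.

**Proposition 1 (Turán).** *A graph with $N$ vertices and independence number at most $a$ has at least $N(N-a)/(2a)$ edges.*

**Proposition 2 (Jerrum, Sinclair and Vigoda [11]).** *Let $A$ be a square matrix with nonnegative rational entries and positive permanent, and let $\eta,\delta\in(0,1)$. In time polynomial in the bit size of $A$, in $1/\eta$ and in $\log(1/\delta)$, one can*

- *estimate $\operatorname{per}A$ within a factor $1\pm\eta$, with probability at least $1-\delta$, and*
- *sample a permutation within total variation distance $\eta$ of the distribution that gives $\sigma$ probability proportional to $\prod_vA[v,\sigma(v)]$.*

## 3 Proof of Theorem 2: Hamiltonian cycles among cycle covers

### 3.1 Joining Lemma

We begin with a counting form of the Gallai–Milgram argument.

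**Lemma 1.** *Let $Q$ be a path cover with $j\ge a$ paths, of which $s$ are single vertices. Then $Q$ is contained in at least*
$$2^{-s}\left(\frac2a\right)^{j-a}\frac{j!}{a!}$$
*path covers with exactly $a$ paths.*

*Proof.* Place a token at each end of each path, so that a single-vertex path carries two tokens. A *step* chooses two tokens that lie on different current paths and sit on adjacent vertices. It adds the edge between these vertices and removes both tokens. After a step, every path again has one token at each end.

Suppose that there are currently $m>a$ paths. Define a graph on the $2m$ tokens by joining two tokens if their vertices are equal or adjacent. Its independence number is at most $a$. By Proposition 1, it has at least $2m^2/a-m$ edges. At most $m$ of them join the two tokens of one path, so at least $2m(m-a)/a$ steps are available.

The number of sequences of $j-a$ steps is therefore at least
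$$\prod_{m=a+1}^{j}\frac{2m(m-a)}{a}=\left(\frac2a\right)^{j-a}\frac{j!}{a!}\,(j-a)!.$$
A sequence is determined by the final cover, the order of the new edges, and the choice of which token is used first at each single-vertex path of $Q$. Hence each final cover arises at most $2^s(j-a)!$ times. ∎

**Lemma 2 (Joining Lemma).** $\operatorname{per}(G)\le(2en)^a\,p(G)$.

*Proof.* Let $\mathcal Q_j$ be the set of path covers with $j$ paths, none of them a single vertex. For $Q\in\mathcal Q_j$ with paths $Q_1,\dots,Q_j$, put
$$w(Q)=\prod_{i=1}^j\frac1{|V(Q_i)|},\qquad w_j=\sum_{Q\in\mathcal Q_j}w(Q).$$

Delete one arc from each cycle of a cycle cover with $j$ cycles. The result is some $Q\in\mathcal Q_j$ with a direction on each path, and it determines the cycle cover. One cycle cover gives exactly $1/w(Q)$ results, all of the same weight $w(Q)$. Hence
$$\operatorname{per}(G)\le\sum_j2^jw_j. \tag{1}$$
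For $j<a$ we have $2^jw_j\le p_j(G)$, because $w(Q)\le2^{-j}$.

Now let $j\ge a$. We sum $w(Q)$ over all pairs $Q\subseteq R$, where $Q\in\mathcal Q_j$ and $R$ is a path cover with exactly $a$ paths. By Lemma 1, the sum is at least $w_j(2/a)^{j-a}j!/a!$.

For an upper bound, fix $R$ and direct its paths. Then $Q$ is determined by two things:

- the number of pieces in each path of $R$, for which there are at most $\binom{j-1}{a-1}$ choices;
- the numbers of vertices in the $j-a$ pieces that are not last in their paths.

Moreover, $w(Q)$ is at most the product of the reciprocals of these $j-a$ numbers. With $h=\sum_{i=1}^n1/i$, the contribution of $R$ is thus at most $\binom{j-1}{a-1}h^{j-a}$.

Comparing the two bounds gives
$$2^jw_j\le2^a(ah)^{j-a}\,\frac{a!}{j!}\binom{j-1}{a-1}p_a(G)\le2^a\frac{(ah)^{j-a}}{(j-a)!}\,p_a(G),$$
since $\frac{a!}{j!}\binom{j-1}{a-1}=\frac{a}{j\,(j-a)!}$. The sum over $j\ge a$ is at most $2^ae^{ah}p_a(G)\le(2en)^ap_a(G)$. Together with (1), this proves the lemma. ∎

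### 3.2 Repair Lemma

Put $z=a(a+1)(2a+1)$.

**Definition.** A cycle is *short* if it has at most $z$ vertices. A short cycle $Z$ is an *anchor* of $G$ if every vertex of $G$ outside $Z$ has at least $a+1$ neighbors on $Z$.

**Lemma 3.** *Every Hamiltonian graph $G$ with $\alpha(G)\le a$ has an anchor.*

*Proof.* For $i=1,\dots,a+1$, let $I_i$ be an inclusion-wise maximal independent set of $G-(I_1\cup\dots\cup I_{i-1})$. Let $S$ be the union of these sets. Then $|S|\le a(a+1)$, and every vertex outside $S$ has a neighbor in each $I_i$.

If $S=V(G)$, any Hamiltonian cycle is an anchor. Otherwise every $I_i$ is nonempty, so $|S|\ge3$. Let $Z$ be a shortest cycle containing $S$; one exists because $G$ is Hamiltonian.

The vertices of $S$ cut $Z$ into $|S|$ segments. The interior of each segment is an induced path, since a chord would shorten $Z$. An induced path in $G$ has at most $2a$ vertices. Thus $|V(Z)|\le(2a+1)|S|\le z$, and $Z$ is an anchor. ∎

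Call a path *closed* if its ends are equal or adjacent in $G$.

**Lemma 4.** *Let $C$ be a cycle such that every vertex outside $C$ has at least $a+1$ neighbors on $C$. Let $B$ be a closed path disjoint from $C$. Then there is a cycle with vertex set $V(C)\cup V(B)$ that has at most $3a+1$ edges outside $E(C)\cup E(B)$.*

*Proof.* Direct $C$. We use the following insertion.

Let $R$ be a path disjoint from $C$ with ends $x$ and $y$, possibly equal. Suppose that $u,w$ are distinct vertices of $C$ with $ux,\ yw,\ u^+w^+\in E(G)$. Go from $u$ to $x$, along $R$ to $y$, then to $w$, backwards along $C$ to $u^+$, then to $w^+$, and forwards along $C$ to $u$. This is a cycle on $V(C)\cup V(R)$ with at most three edges outside $E(C)\cup E(R)$. The description remains valid when $u$ and $w$ are consecutive.

Any single outside vertex can be inserted in this way. Indeed, it has $a+1$ neighbors on $C$, and two of their successors are adjacent. The hypothesis on $C$ survives every insertion. So if $|V(B)|\le a$, we insert the vertices of $B$ one at a time and use at most $3a$ new edges.

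Otherwise, write $B=b_1\dots b_m$ with $m\ge a+1$. Greedily choose distinct vertices $u_1,\dots,u_{a+1}$ on $C$ with $u_ib_i\in E(G)$. There are $i<j$ with $u_i^+u_j^+\in E(G)$. Insert the path
$$R=b_jb_{j+1}\dots b_mb_1\dots b_i,$$
which has one edge outside $B$. Then insert the at most $a-1$ vertices $b_{i+1},\dots,b_{j-1}$ one at a time. The number of new edges is at most $1+3+3(a-1)=3a+1$. ∎

**Lemma 5 (Repair Lemma).** *Suppose that $G$ has an anchor. Then for every path cover $P$ with at most $a$ paths, some Hamiltonian cycle has at most $11a^3$ edges outside $P$. In particular, $G$ is Hamiltonian, and*
$$p(G)\le n^{33a^3}\operatorname{ham}(G). \tag{2}$$

*Proof.* Let $Z$ be an anchor. The graph $P-V(Z)$ consists of at most $a+z$ paths. Among any $a+1$ paths, two have adjacent ends. By adding at most $z$ edges, we therefore obtain a cover $P'$ of $G-V(Z)$ by at most $a$ paths.

Cut each path of $P'$ as follows. Take its first vertex $v$, and cut after the last vertex of the path that is equal or adjacent to $v$. Repeat with the remainder. Every piece is a closed path. The first vertices of the pieces of one path are pairwise non-adjacent, so that path has at most $a$ pieces. In total there are at most $a^2$ pieces.

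Starting from $Z$, absorb the pieces one after another by Lemma 4. We obtain a Hamiltonian cycle $H$. An edge of $H$ outside $P$ is an edge of $Z$, an edge added to form $P'$, or an edge introduced by Lemma 4. Their number is at most
$$2z+a^2(3a+1)=7a^3+7a^2+2a\le11a^3.$$

A cover by at most $a$ paths always exists, by joining ends. Hence $G$ is Hamiltonian.

To prove (2), put $d=11a^3$ and assign to each $P$ a cycle $H$ as above. Since $P$ has fewer edges than $H$, it arises from $H$ by deleting at most $d$ edges and adding at most $d$ edges. So each $H$ is assigned to at most
$$(n+1)^d\left(\binom n2+1\right)^d\le n^{3d}$$
covers. ∎

### 3.3 Proof of Theorem 2

Each Hamiltonian cycle gives two cycle covers, which proves the first inequality of part 1. By Lemma 3, $G$ has an anchor. Lemma 2 and (2) give
$$\operatorname{per}(G)\le(2en)^an^{33a^3}\operatorname{ham}(G).$$
Since $n\ge3$ and $a\ge2$, we have $(2en)^a\le n^{3a}\le n^{a^3}$. Part 1 follows.

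Part 2 is trivial if $n<a$. Otherwise, apply Lemma 1 to the cover by $n$ single vertices:
$$p(G)\ge2^{-n}\left(\frac2a\right)^{n-a}\frac{n!}{a!}\ge\frac{n!}{2^aa^n}.$$
Now use (2) and $2^a\le n^{a^3}$. ∎

**Sharpness.** Take $a$ disjoint cliques of size $m\ge2$ and add $a$ universal vertices, so that $n=am+a$. This graph has connectivity and independence number $a$.

A Hamiltonian cycle traverses each of the $a$ cliques as a single path. Therefore
$$\operatorname{ham}(G)=\tfrac12a!\,(a-1)!\,(m!)^a\le a^{2a}(m!)^a.$$
The largest term in the multinomial expansion of $a^{am}$ gives $(m!)^a\le(am)!\,(am+1)^a a^{-am}$. Hence $\operatorname{ham}(G)\le n!\,a^{-n}n^{4a}$.

For the ratio, add the universal vertices to one of the cliques and take a derangement of each clique. A set of size $j\ge2$ has at least $j!/3$ derangements, so $\operatorname{per}(G)\ge3^{-a}(m!)^am^a$. It follows that
$$\frac{\operatorname{per}(G)}{\operatorname{ham}(G)}\ge\left(\frac{m}{3a^2}\right)^a.$$

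## 4 Proof of Theorem 1: Cycles of prescribed length

Compute $\alpha(G)$ by exhaustive search in time $n^{\alpha(G)+O(1)}$, and put $a=\max\{2,\alpha(G)\}$. We may assume $k\le n$. All constants hidden in $O(\cdot)$ are absolute.

For a short cycle $Z$, let $Y_Z$ consist of $V(Z)$ and all vertices with at least $a+1$ neighbors on $Z$. Then $Z$ is an anchor of $G[U]$ exactly when $V(Z)\subseteq U\subseteq Y_Z$. Define
$$\mathcal U_Z=\{U:\ V(Z)\cup X\subseteq U\subseteq Y_Z\}.$$
Call $Z$ *admissible* if $\mathcal U_Z$ contains a set of size $k$. This happens exactly when $X\subseteq Y_Z$ and $|V(Z)\cup X|\le k\le|Y_Z|$.

By Lemmas 3 and 5, a set $U\supseteq X$ spans a cycle if and only if it belongs to some $\mathcal U_Z$. So a $k$-cycle containing $X$ exists if and only if some short cycle is admissible. There are at most $n^z$ short cycles, and we test them all. This settles the decision part. From now on, assume that an admissible cycle exists.

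### 4.1 Log-concavity Lemma

Fix an admissible $Z$. Write $Y=Y_Z$, and let $J$ be the interval of integers from $|V(Z)\cup X|$ to $|Y|$. For $j\in J$, put
$$b_j=\sum_{U\in\mathcal U_Z,\ |U|=j}\operatorname{per}(G[U]).$$
We regard a cycle cover of $G[U]$ as a permutation of $Y$ that fixes $Y\setminus U$. Then $b_j$ counts a set $\mathcal S_j$ of permutations of $Y$, each moving exactly $j$ vertices. We have $1\le b_j\le n^n$, since every $G[U]$ with $U\in\mathcal U_Z$ is Hamiltonian.

**Lemma 6 (Log-concavity Lemma).** *There is $K=n^{O(a^3)}$ such that $b_{j-t}\,b_{j+t}\le Kb_j^2$ whenever $j-t,\ j+t\in J$.*

*Proof.* Let $\mathcal M_j$ be the set of maps $f\colon Y\to Y$ with the following properties:

- the set $U$ of vertices moved by $f$ belongs to $\mathcal U_Z$ and has size $j$;
- $vf(v)\in E(G)$ for every $v\in U$;
- $f$ is injective on $Y\setminus\{x\}$ for some $x\in Y$.

**Claim 1.** $|\mathcal M_j|\le n^{O(a^3)}b_j$.

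*Proof of Claim 1.* Take $f\in\mathcal M_j$, with $U$ and $x$ as above. We first find $y\in U$ such that $f$ maps $U\setminus\{y\}$ injectively into $U$.

If $x\in U$, take $y=x$. This works because no vertex of $U\setminus\{x\}$ can share its image with a fixed point. If $x\notin U$, then at most one vertex of $U$ is mapped outside $U$, and its image is $x$. Take this vertex as $y$, or any vertex of $U$ if there is none.

The arcs $vf(v)$ with $v\in U\setminus\{y\}$ cover $U$ by directed cycles and one directed path ending at $y$. Let $G_U$ be $G[U]$ with a universal vertex added. Closing the path through the new vertex gives a cycle cover of $G_U$. This cover and the value $f(y)$ determine $f$.

The graph $G_U$ is Hamiltonian, satisfies $\alpha(G_U)\le a$, and has $\operatorname{ham}(G_U)=p_1(G[U])$. By Theorem 2 and (2),
$$\operatorname{per}(G_U)\le n^{O(a^3)}p_1(G[U])\le n^{O(a^3)}\operatorname{ham}(G[U])\le n^{O(a^3)}\operatorname{per}(G[U]).$$
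Summing over $U$ proves the claim. ⌟

**Claim 2.** $b_{j-t}\,b_{j+t}\le(n+1)|\mathcal M_j|^2$.

*Proof of Claim 2.* Take $\sigma\in\mathcal S_{j-t}$ and $\tau\in\mathcal S_{j+t}$. Form a bipartite multigraph on a left and a right copy of $Y$ by joining each left vertex $v$ to the right vertices $\sigma(v)$ and $\tau(v)$. It is 2-regular, so its components are cycles, possibly of length two.

Order the left vertices by listing the components one after another and going once around each. Make all choices by a fixed rule that depends only on the multigraph.

For a prefix $L$ of this order, define two maps. Let $f$ agree with $\tau$ on $L$ and with $\sigma$ elsewhere. Let $g$ agree with $\sigma$ on $L$ and with $\tau$ elsewhere.

A right vertex has exactly one preimage under $f$ unless exactly one of its two edges ends in $L$. There are at most two such exceptional right vertices, and each has zero or two preimages. The total number of preimages is $|Y|$, so at most one right vertex has two. Hence $f$ is injective after one point is removed from its domain. The same holds for $g$. Both maps move all of $V(Z)\cup X$, and both move vertices only along edges of $G$.

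As $L$ grows from $\emptyset$ to $Y$, the number of vertices moved by $f$ goes from $j-t$ to $j+t$ in steps of size at most one. Choose $L$ for which this number is $j$. The numbers for $f$ and $g$ sum to $2j$, so $f,g\in\mathcal M_j$.

The pair $(f,g)$ determines the multigraph, and hence the order. Thus $(f,g,|L|)$ determines $(\sigma,\tau)$. ⌟

The two claims prove the lemma. ∎

Put $B_Z(\lambda)=\sum_{j\in J}b_j\lambda^j$ and $\Lambda=\{(1+1/n)^i:\ i\in\mathbb Z,\ |i|\le n^3\}$.

**Lemma 7.** *Some $\lambda\in\Lambda$ satisfies $B_Z(\lambda)/\lambda^k\le enK\,b_k$.*

*Proof.* Let $\varphi$ be the least concave majorant of $j\mapsto\ln b_j$, and put $\Delta(j)=\varphi(j)-\ln b_j\ge0$. We claim that $\Delta\le\ln K$ on $J$.

Let $j$ maximize $\Delta$, and suppose that $\Delta(j)>0$. Then there are $i<j<i'$ in $J$ such that $\Delta(i)=\Delta(i')=0$ and $\varphi$ is affine on $[i,i']$. Put $t=\min\{j-i,\ i'-j\}$. One of $\Delta(j-t)$ and $\Delta(j+t)$ is zero, so Lemma 6 gives
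$$2\Delta(j)\le\Delta(j-t)+\Delta(j+t)+\ln K\le\Delta(j)+\ln K.$$
This proves the claim.

Take a supporting line of $\varphi$ at $k$, with slope $s$. Since $1\le b_j\le n^n$, we can choose it with $|s|\le n\ln n$. Then $b_j\le Kb_ke^{s(j-k)}$ for all $j\in J$.

Choose $\lambda\in\Lambda$ with $|s+\ln\lambda|\le1/n$. Then $b_j\lambda^{j-k}\le eKb_k$ for all $j\in J$. Summing over $j$ proves the lemma. ∎

### 4.2 The algorithm

For an admissible $Z$ and $\lambda\in\Lambda$, define a matrix $A_{Z,\lambda}$ indexed by $Y_Z$:

- the entry $(u,v)$ is $\lambda$ if $uv\in E(G)$;
- the diagonal entry at $u$ is $1$ if $u\notin V(Z)\cup X$;
- all other entries are $0$.

Its entries have polynomial bit size, and $\operatorname{per}A_{Z,\lambda}=B_Z(\lambda)$.

By Proposition 2, we estimate all the numbers $B_Z(\lambda)/\lambda^k$ within a factor $1\pm\eta$, with total failure probability at most $\eta$. The value $\eta\le1/100$ is fixed below. Assume for now that all estimates are correct.

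For each admissible $Z$, let $\lambda_Z$ minimize the estimate, and put
$$W_Z=B_Z(\lambda_Z)/\lambda_Z^k,\qquad W=\sum_{Z\text{ admissible}}W_Z.$$

Fix an order of the short cycles. An *ideal trial* has three steps.

1. Choose an admissible $Z$ with probability $W_Z/W$.
2. Choose a permutation $\sigma$ of $Y_Z$ with probability proportional to its weight in $A_{Z,\lambda_Z}$.
3. *Accept* if the vertices moved by $\sigma$ form a single cycle $C$ of $\sigma$, this cycle has length $k$, and $Z$ is the first anchor of $G[V(C)]$. In that case, output $C$ without its direction.

Step 3 takes time $n^{O(a^3)}$. Let $N$ be the number of $k$-cycles containing $X$.

**Claim 3.** *An ideal trial outputs each $k$-cycle containing $X$ with probability exactly $2/W$, and it outputs no other cycle. Its acceptance probability $q=2N/W$ is at least $n^{-O(a^3)}$.*

*Proof of Claim 3.* Every permutation of positive weight moves all of $X$, so every output contains $X$.

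Let $C$ be a $k$-cycle containing $X$. By Lemma 3, $G[V(C)]$ has an anchor, and its first anchor $Z$ is admissible. The cycle $C$ is output exactly when we choose this $Z$ and one of the two directions of $C$. Each of these two outcomes has probability
$$\frac{W_Z}{W}\cdot\frac{\lambda_Z^k}{B_Z(\lambda_Z)}=\frac1W.$$

By Lemma 7, the choice of $\lambda_Z$ and Theorem 2,
$$W_Z\le2enK\sum_{U\in\mathcal U_Z,\ |U|=k}\operatorname{per}(G[U])\le2enK\,n^{34a^3}N.$$
There are at most $n^z$ choices of $Z$, so $W\le n^{O(a^3)}N$. ⌟

Let $q_0=n^{-ca^3}$ be the lower bound on $q$ from Claim 3, where $c$ is an absolute constant. Set $\eta=\varepsilon q_0/100$.

An *actual trial* uses the estimates of $W_Z$ in step 1 and the sampler of Proposition 2 in step 2. Its distribution is within total variation distance $4\eta$ of the ideal one. Its acceptance probability $q'$ is therefore within a factor $1\pm\varepsilon/25$ of $q$.

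*Counting.* Run $O(\varepsilon^{-2}q_0^{-1})$ independent actual trials, and let $\hat q$ be the fraction that accept. By Chernoff's inequality, $\hat q$ is within a factor $1\pm\varepsilon/4$ of $q'$ with probability at least $9/10$. Output $\hat W\hat q/2$, where $\hat W$ is the sum of the estimates of the $W_Z$. Allowing for the failure of the initial estimates, this is within a factor $1\pm\varepsilon$ of $N$ with probability at least $9/10-\eta>3/4$.

*Sampling.* Run $O(q_0^{-1}\log(2/\varepsilon))$ actual trials and return the first accepted cycle. With a suitable constant, the probability that none accepts is at most $\varepsilon/2$. Conditioned on acceptance, the output is within total variation distance $8\eta/q\le\varepsilon/10$ of uniform. Adding the failure probability $\eta$ of the estimates, the total error is less than $\varepsilon$.

All steps together take time $n^{O(a^3)}\varepsilon^{-O(1)}$. This proves Theorem 1. ∎

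## 5 Proof of Theorem 3: Exact counting

Counting Hamiltonian cycles in digraphs is #P-complete [16]. We reduce from this problem by a standard interpolation argument.

Given a digraph, replace every vertex $v$ by an undirected path $v_1v_2v_3v_4$, and every arc $uv$ by the edge $u_4v_1$. The resulting graph is bipartite. Each of its Hamiltonian cycles contains all the four-vertex paths, so these cycles correspond bijectively to the directed Hamiltonian cycles of the input.

Delete the edge $r_2r_3$ for one vertex $r$, and call the result $B$. Both $r_2$ and $r_3$ have degree one in $B$. Hence the number of Hamiltonian paths of $B$ is the number we wish to compute.

Let $m=|V(B)|$, and let $d_j$ be the number of covers of $B$ by $j$ directed paths, where a single vertex has one direction. For $i=1,\dots,m$, let $G_i$ be the complement of $B$ with $i$ universal vertices added. The complement of $G_i$ is bipartite.

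Cut a directed Hamiltonian cycle of $G_i$ at a fixed added vertex. This shows that $2\operatorname{ham}(G_i)$ counts the orderings of the other $m+i-1$ vertices in which no two consecutive vertices are adjacent in $B$. By inclusion–exclusion,
$$2\operatorname{ham}(G_i)=\sum_{j=1}^m(-1)^{m-j}(j+i-1)!\,d_j.$$

The quotient $(j+i-1)!/j!$ is a monic polynomial in $j$ of degree $i-1$. By the Vandermonde determinant, this system of $m$ equations is nonsingular. The values $\operatorname{ham}(G_i)$ therefore determine $d_1$ in polynomial time, and $d_1/2$ is the number of Hamiltonian paths of $B$. ∎

## 6 Open questions

Can Hamiltonian cycles be approximately counted in time $f(\alpha(G))\cdot(n/\varepsilon)^{O(1)}$? The example in Section 3.3 shows that sampling uniform cycle covers and rejecting cannot achieve this.

Can the exponent $O(a^3)$ in Theorem 2 be replaced by $O(a)$? This would extend the asymptotically sharp lower bound on $\operatorname{ham}(G)$ to all $a=o(n/\log n)$.

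Finally, both the Joining Lemma and the Repair Lemma reverse paths. It would be interesting to have an analogue of Theorem 1 for digraphs, starting with tournaments.
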